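\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rk}

\begin{document}

\title{\scshape Eulerian Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the Eulerianity conjecture of Gartside and Pitz: a Peano continuum is an irreducible image of the circle if and only if all its edge cuts are even.

The proof rests on a rearrangement theorem. Every closed curve that fills a Peano continuum can be cut up and reassembled so that its oscillation, at any finite number of scales, obeys bounds that depend only on the space.

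We then combine the result with base packing in co-finitary matroids to find tours with disjoint sets of repeated edges in continua that have odd cuts.
\end{abstract}

\section{Introduction}

Gartside and Pitz~\cite{GP} showed that two old questions have a common form. One asks for an infinite version of Euler's theorem on closed walks. The other, raised by Treybig and Ward~\cite{TW} in 1981, asks which spaces can be filled by a curve of which no part is redundant. A Peano continuum $X$ is called \emph{Eulerian} if there is a continuous surjection $S^1\to X$ that maps no proper closed subset of $S^1$ onto $X$.

The maximal free open arcs of $X$ play the role of edges, and the rest of $X$ is its \emph{ground space}. A partition of the ground space into two closed sets determines an \emph{edge cut}, which consists of the edges with one endpoint in each set. The \emph{Eulerianity conjecture}~\cite{GP} says that {\sl a Peano continuum is Eulerian if and only if all its edge cuts are even}.

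Harrold~\cite{Harrold} treated continua without free arcs. Zero-dimensional ground spaces were treated by Bula, Nikiel and Tymchatyn~\cite{BNT}. This case contains the Euler theorems for locally finite graphs with ends~\cite{DK} and for graph-like continua~\cite{EGP}. The strongest results we know of are those of~\cite{GP}, where the conjecture is proved if the ground space
\begin{itemize}
\item consists of finitely many Peano continua, or
\item is the product of a zero-dimensional space and a Peano continuum, or
\item has dimension at most one.
\end{itemize}
In this paper we prove the conjecture in full.

\subsection{Our results}

We state the results here and leave the precise definitions to Section~\ref{sec:pre}. It costs nothing to let the edges be any disjoint free open arcs, maximal or not; we call such a family an \emph{edge system}.

\begin{thm}\label{thm:main}\emph{[Euler tour theorem]}\\
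Let $\E$ be an edge system in a Peano continuum $X$. There is a closed path onto $X$ that traverses every edge of $\E$ once if and only if every cut of $\E$ is even.
\end{thm}

Gartside and Pitz proved that $X$ is Eulerian precisely when it has such a path for its maximal edges (Theorem~\ref{thm:GP} below). So we obtain the following.

\begin{cor}\label{cor:conj}
A Peano continuum is Eulerian if and only if all its edge cuts are even.
\end{cor}

It is easy to traverse any finite set of edges correctly (Section~\ref{sec:finite}). The difficulty is that the resulting paths need not converge. Our main tool repairs this. A \emph{rearrangement} of a closed path is a closed path obtained by cutting it into finitely many pieces and concatenating all of these, each once and in either direction.

\begin{thm}\label{thm:rearr}\emph{[Rearrangement theorem]}\\
For every Peano continuum $X$ there are integers $K_1,K_2,\dots$ with the following property. For every closed path $\sigma$ onto $X$ and every $n$, some rearrangement of $\sigma$ is, for each $j\le n$, a concatenation of at most $K_j$ paths of diameter at most $2^{-j}$.
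\end{thm}

The plan of the proof resembles that of the union theorem for nearly finitary matroids of Aigner-Horev, Carmesin and Fr\"ohlich~\cite{ACF}. They improve a representation of a set as a union by passing elements between its parts along finite exchange chains. They take limits by compactness, and what is left to repair is only a finite defect. We treat a representation of a curve as a union of small pieces in a similar way. Our exchanges run along trails, and our defect is the number of odd vertices. A space of curves, unlike a power set, is not compact. So we need the exchanges to bring the defect below a bound that depends only on the space and the scale, and this bound then supplies the compactness.

The other difference from earlier work is the order of the scales. The constructions in~\cite{GP} refine coarse decompositions into finer ones, and so have to keep their pieces locally connected. We go from fine to coarse, and use only the local connectedness of $X$ itself.

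Matroids enter explicitly in Section~\ref{sec:pack}, where the base packing theorem of~\cite{ACF} gives the following counterpart of Theorem~\ref{thm:main} for continua with odd cuts.

\begin{thm}\label{thm:pack}
Let $\E$ be an edge system in a Peano continuum $X$ such that every non-empty cut has at least $2k$ edges. Then there are $k$ closed paths onto $X$, each traversing every edge once or twice, such that no edge is traversed twice by more than one of them.
\end{thm}

\section{Preliminaries}\label{sec:pre}

For continua we follow~\cite{Nadler,GP}, and for matroids~\cite{ACF}. Throughout, $X$ is a \emph{Peano continuum}, that is, a compact, connected and locally connected metric space.

A \emph{path} is a continuous map from a compact interval to $X$, and its diameter is that of its image. Closed paths are regarded as maps on $S^1=\R/\mathbb Z$. By the Hahn--Mazurkiewicz theorem, $X$ is the image of a path. In particular, for every $\eta>0$ it is a union of finitely many connected sets of diameter at most $\eta$.

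An \emph{edge} is an open subset of $X$ homeomorphic to $(0,1)$. An \emph{edge system} is a set $\E$ of disjoint edges, and its \emph{ground space} is $\G=X\setminus\bigcup\E$. Unless $X$ is a circle, which is Eulerian, the maximal edges form an edge system. A partition of $\G$ into two closed sets, possibly empty, defines a \emph{cut}: the set of edges with one endpoint in each.

We use the following standard facts; see~\cite{GP}. The closure of an edge is an arc or a simple closed curve, with its endpoints in $\G$. An edge system is countable, and the diameters of its edges tend to zero. Consequently every cut $F$ is finite, and $X\setminus\bigcup F$ is the disjoint union of two closed sets, the \emph{sides} of $F$, that contain the two classes of the partition.

A closed path $\sigma$ \emph{traverses $e$ once} (\emph{twice}) if every point of the edge $e$ has exactly one (exactly two) preimages in $S^1$. In the first case $\sigma$, being a closed map, sends the open arc $\sigma^{-1}(e)$ homeomorphically onto $e$. The next result is needed only to deduce Corollary~\ref{cor:conj} from Theorem~\ref{thm:main}.

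\begin{thm}[Gartside and Pitz~\cite{GP}]\label{thm:GP}
A Peano continuum $X$ is Eulerian if and only if there is a closed path onto $X$ that traverses every maximal edge of $X$ once.
\end{thm}

A \emph{graph in $X$} is a finite multigraph whose vertices are points of $X$ and whose edges are paths in $X$ joining their endpoints. To keep these apart from the edges of $X$, we call them \emph{strands}. A subgraph is identified with its set of strands. Its \emph{image} is the union of their images. Its \emph{diameter} is that of its image, and it \emph{meets} a subset of $X$ if its image does. Connectedness of a subgraph always has its graph-theoretic meaning. A graph is \emph{even} if it has no vertex of odd degree. A \emph{trail} is a walk that repeats no strand; concatenating its strands gives a path in $X$.

Two elementary facts about a finite connected multigraph will be used.
\begin{itemize}
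\item[(T1)] If it has $2t$ odd vertices, then it can be partitioned into at most $t+1$ trails.
\item[(T2)] In any set of its vertices, all but at most one can be paired up by trails no two of which share a strand.
\end{itemize}
For (T2), take a pairing by walks of least total length, as in the Chinese postman problem~\cite{EJ}.

\section{Tours through finitely many edges}\label{sec:finite}

This section contains the easy direction of Theorem~\ref{thm:main} and a finite approximation to the other.

Suppose that a closed path $\sigma$ traverses every edge once, and let $F$ be a non-empty cut. Deleting the open arcs $\sigma^{-1}(e)$ with $e\in F$ from $S^1$ leaves $|F|$ components. Each is mapped into one side of $F$, and the sides alternate around the circle. Hence $|F|$ is even.

\begin{pro}\label{pro:finite}
If every cut of $\E$ is even, then for every finite $\F\subseteq\E$ there is a closed path onto $X$ that traverses every edge of $\F$ once.
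\end{pro}

\begin{proof}
Put $X'=X\setminus\bigcup\F$. Choose a point in each edge of $\F$, and let $Z$ be the set of these points. Collapsing the half-edges to their endpoints defines a retraction $r\colon X\setminus Z\to X'$. Cut a path onto $X$ into finitely many pieces, each of which lies in an edge of $\F$ or avoids $Z$. Applying $r$ to the pieces that avoid $Z$ shows that $X'$ is a finite union of images of paths. So $X'$ has finitely many components, and each of them is the image of a path.

Let $K$ be one of these components. Then $K\cap\G$ is closed and open in $\G$, and so defines a cut. An edge outside $\F$ has both endpoints in the same component of $X'$. The cut therefore consists of the edges of $\F$ with exactly one endpoint in $K$, and their number is even.

Thus the multigraph whose vertices are the components of $X'$ and whose edge set is $\F$ has even degrees. It is connected because $X$ is. Follow an Euler tour of this multigraph, and join consecutive edges by paths that fill the component between them.
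\end{proof}

Nothing in this proof controls the paths as $\F$ grows. Even for $X=[0,1]$, closed paths that run back and forth $n$ times have no uniformly convergent subsequence, however they are parametrised. The next observation lets us replace the paths by better ones.

\begin{lem}\label{lem:keep}
If $\sigma$ traverses an edge $e$ once, then so does every rearrangement of $\sigma$.
\end{lem}

\begin{proof}
Let $t$ be the unique preimage of a point $x\in e$. If $\sigma$ is not cut at $t$, then $x$ keeps a unique preimage. If it is, then exactly two ends of pieces lie at $x$. These have to be joined to each other, and again $x$ has a unique preimage.
\end{proof}

\section{Euler tours}\label{sec:tours}

We now turn to Theorems~\ref{thm:main} and~\ref{thm:rearr}. Both are derived from a statement about finite graphs at a single scale.

\begin{pro}\label{pro:scale}
For every $\eps>0$ there are $\eta>0$ and an integer $c$ such that the following holds. Every even graph in $X$ that is a union of $N$ connected subgraphs of diameter at most $\eta$ can be partitioned into at most $cN$ trails of diameter at most $\eps$.
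\end{pro}

The point is that the bound does not involve the size of the graph. We prove the proposition in Section~\ref{sec:exchange}, apply it at many scales in Section~\ref{sec:rearr}, and pass to the limit in Section~\ref{sec:limit}.

\subsection{Exchange trails and the repair of parities}\label{sec:exchange}

We need two lemmas. The first produces small parts with few odd vertices, but gives up their connectedness.

\begin{lem}\label{lem:parity}
For every $\eps>0$ there are $\eta\in(0,\eps]$ and an integer $n$ such that the following holds. Let $\Gamma$ be an even graph in $X$ that is partitioned into at most $N$ connected subgraphs of diameter at most $\eta$. Then $\Gamma$ can be partitioned into $n$ subgraphs, possibly empty or disconnected, each of which has diameter at most $\eps$ and at most $2nN$ odd vertices.
\end{lem}

The second restores connectedness by merging parts, which cannot increase the total number of odd vertices.

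\begin{lem}\label{lem:group}
For every $\eps>0$ there is an $\eta\in(0,\eps]$ such that the following holds. Let $\Gamma$ be a graph in $X$ that is a union of $N$ connected subgraphs of diameter at most $\eta$. Let $\A$ be a partition of $\Gamma$ into any number of connected subgraphs of diameter at most $\eta$. Then the members of $\A$ can be sorted into at most $N$ classes, each of which has a connected union of diameter at most $\eps$.
\end{lem}

Lemma~\ref{lem:group} is a discrete relative of the partition theorem of Bing~\cite{Bing} and Moise~\cite{Moise}. Its proof handles well-separated groups in rounds, an idea also used in connected clustering~\cite{Drexler}. Before proving the lemmas, we check that they suffice.

\begin{proof}[Proof of Proposition~\ref{pro:scale} from Lemmas~\ref{lem:parity} and~\ref{lem:group}]
Let $\eta_1$ be given by Lemma~\ref{lem:group} for $\eps$. Let $\eta_2$ and $n$ be given by Lemma~\ref{lem:parity} for $\eta_1$. Let $\eta$ be given by Lemma~\ref{lem:group} for $\eta_2$. Thus $\eta\le\eta_2\le\eta_1$. Let $\Gamma$ be a graph as in the proposition.

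Apply Lemma~\ref{lem:group} to the partition of $\Gamma$ into single strands. This partitions $\Gamma$ into at most $N$ connected subgraphs of diameter at most $\eta_2$. Now Lemma~\ref{lem:parity} partitions $\Gamma$ into $n$ subgraphs of diameter at most $\eta_1$. Let $\A$ be the set of the components of these subgraphs. The numbers of odd vertices of the members of $\A$ add up to at most $2n^2N$.

Apply Lemma~\ref{lem:group} again, this time to $\A$. We obtain a partition of $\Gamma$ into at most $N$ connected subgraphs of diameter at most $\eps$. A vertex that is odd in one of them is odd in some member of $\A$ inside it, so their numbers of odd vertices still add up to at most $2n^2N$. By (T1), they can be partitioned into at most $(n^2+1)N$ trails altogether.
\end{proof}

In the proof of Lemma~\ref{lem:parity} we remove one small region at a time. All exchanges go in one direction, from the part being removed to the remainder. The pieces of the remainder therefore only grow, and stay connected.

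\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Cover $X$ by sets $B_1,\dots,B_n$ of diameter at most $\eps/2$, and put $\eta=\eps/(4\cdot3^n)$. Call the given connected subgraphs of $\Gamma$ \emph{original}. We construct subgraphs $\Gamma=R_0\supseteq R_1\supseteq\dots\supseteq R_n$, each partitioned into at most $N$ connected \emph{pieces}, with the following properties.
\begin{itemize}
\item[(R1)] Every piece of $R_i$ has diameter at most $3^i\eta$, and contains an original subgraph that meets none of $B_1,\dots,B_i$.
\item[(R2)] $R_i$ has at most $iN$ odd vertices.
\end{itemize}
The pieces of $R_0$ are the original subgraphs.

Suppose that $R_{i-1}$ has been constructed. Call a piece of $R_{i-1}$ \emph{released} if it meets $B_i$, and let $R'$ be the union of the other pieces. Let $T$ be the set of vertices that are odd in $R'$ and are vertices of some released piece. Assign each vertex of $T$ to one released piece that contains it. Inside each released piece, use (T2) to pair up all but at most one of the vertices assigned to it. We call the resulting trails \emph{exchange trails}. No two of them share a strand, and none shares a strand with $R'$.

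Every exchange trail starts at a vertex of $R'$. Add it to a piece of $R'$ that contains this vertex, and let $R_i$ be the union of the enlarged pieces. These pieces are connected. Each arises from a piece of diameter at most $3^{i-1}\eta$ that does not meet $B_i$, by attaching trails of diameter at most $3^{i-1}\eta$. This gives (R1).

Adding the exchange trails changes the parity of exactly the paired vertices of $T$. So an odd vertex of $R_i$ is either one of the at most $N$ unpaired vertices of $T$, or an odd vertex of $R'$ that belongs to no released piece. A vertex of the second kind is odd in $R_{i-1}$. This gives (R2).

Since the sets $B_i$ cover $X$, property (R1) shows that $R_n$ is empty. Hence the graphs $L_i=R_{i-1}\setminus R_i$ partition $\Gamma$. Each $L_i$ lies in the union of the pieces released in step $i$, so its diameter is at most $\eps/2+2\cdot3^{i-1}\eta\le\eps$. Every odd vertex of $L_i$ is odd in $R_{i-1}$ or in $R_i$, so there are at most $2nN$ of them.
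\end{proof}

In the proof of Lemma~\ref{lem:group} we first map $X$ to a finite-dimensional space. This fixes the number of rounds before the size of the regions is chosen.

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Choose $x_1,\dots,x_d\in X$ such that every point of $X$ is within distance $\eps/4$ of one of them. Define $\pi\colon X\to\R^d$ by $\pi(x)=(\dist(x,x_i))_{i\le d}$, and give $\R^d$ the maximum norm. By the triangle inequality,
\begin{equation}\label{eq:pi}
\|\pi(x)-\pi(y)\|\le\dist(x,y)\le\|\pi(x)-\pi(y)\|+\eps/2 .
\end{equation}
Put $s=\eps/2^{d+3}$ and $\eta=s/10$. Tile $\R^d$ by a grid of cubes of side $s$. Colour the cubes with $2^d$ colours according to the parities of their coordinates, so that distinct cubes of the same colour are at distance at least $s$.

Let $Q_1,\dots,Q_N$ be the given connected subgraphs. Let $\A_i$ be the set of members of $\A$ that share a strand with $Q_i$. The union of $\A_i$ is connected and has diameter at most $3\eta$. Assign the index $i$ to one cube that meets the $\pi$-image of this union. For a cube $K$, let $\A_K$ be the union of the sets $\A_i$ with $i$ assigned to $K$.

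The $\pi$-images of the members of $\A_K$ lie within distance $3\eta$ of $K$. So together they have diameter less than $2s$, and for distinct cubes $K,K'$ of the same colour the sets $\A_K$ and $\A_{K'}$ are disjoint. Every member of $\A$ lies in some $\A_K$.

We form the classes in $2^d$ rounds, one for each colour. In the round of a given colour, consider each cube $K$ of that colour. Take the members of $\A_K$ that were not placed in an earlier round, and call the components of their union \emph{clusters}. If a cluster shares a vertex with a member of $\A$ placed in an earlier round, add its members to the class of one such member. Otherwise let them start a new class. All classes then have connected unions.

Suppose that a cluster of $K$ starts a new class. It contains a member of some $\A_i$ with $i$ assigned to $K$. We claim that it contains all of $\A_i$. If not, then some member of $\A_i$ outside the cluster shares a vertex with it, because the union of $\A_i$ is connected. This member was not placed earlier, since the cluster starts a new class. So it belongs to the cluster after all, a contradiction. Hence every class contains a whole set $\A_i$, and there are at most $N$ classes.

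Finally, every cluster other than the first of its class shares a vertex with a cluster of that class from an earlier round. So any two points in the image of a class are linked by a chain of fewer than $2^{d+1}$ clusters in which consecutive clusters intersect. Their $\pi$-images are therefore at distance at most $2^{d+1}\cdot2s=\eps/2$. By~\eqref{eq:pi}, the union of the class has diameter at most $\eps$.
\end{proof}

\subsection{Rearranging at many scales}\label{sec:rearr}

Here we deduce Theorem~\ref{thm:rearr}. A \emph{system} is an even graph in $X$ whose image is all of $X$. To make a \emph{cut} in a system is to divide one strand in two at an interior parameter. To make a \emph{join} is to replace a trail by the single strand obtained by concatenating it. Both operations turn systems into systems.

\begin{lem}\label{lem:link}
In a system $\Sy$ with $m$ strands one can make at most $m^2$ cuts so that the following holds. For every non-empty connected set $Q\subseteq X$, the pieces of those strands of $\Sy$ that meet $Q$ form a connected subgraph.
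\end{lem}

\begin{proof}
For every two strands whose images intersect, choose a common point. Cut each of the two strands at this point, unless it is already an endpoint of one of its pieces. The pieces of any one strand form a connected subgraph, and for two intersecting strands these subgraphs now share a vertex. The images of the strands meeting $Q$ are finitely many closed sets that cover $Q$. As $Q$ is connected, so is their intersection graph.
\end{proof}

\begin{lem}\label{lem:coarsen}
For every $\eps>0$ there are $\delta(\eps)>0$ and an integer $M(\eps)$ such that the following holds. Every system with $m$ strands, all of diameter at most $\delta(\eps)$, can be turned by at most $m^2$ cuts and some joins into a system with at most $M(\eps)$ strands, all of diameter at most $\eps$.
\end{lem}

\begin{proof}
Take $\eta$ and $c$ from Proposition~\ref{pro:scale}, and put $\delta(\eps)=\eta/3$. Fix a cover of $X$ by connected sets $Q_1,\dots,Q_N$ of diameter at most $\eta/3$, and put $M(\eps)=cN$.

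Given the system, make the cuts of Lemma~\ref{lem:link}. For each $i$, the pieces of the strands meeting $Q_i$ form a connected subgraph of diameter at most $\eta$. These $N$ subgraphs cover the graph. So Proposition~\ref{pro:scale} partitions it into at most $cN$ trails of diameter at most $\eps$. Join each of these trails.
\end{proof}

Since every system fills $X$, the lemma can be applied repeatedly with no loss of local connectedness.

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Put $\eps_1=1/2$ and $\eps_{j+1}=\min\{2^{-j-1},\delta(\eps_j)\}$. Put $M_j=M(\eps_j)$ and
\[
K_j=M_j+M_1^2+\dots+M_j^2 .
\]
These numbers depend only on $X$.

Let $\sigma$ and $n$ be given. By uniform continuity, we can cut $\sigma$ into a system $\Sy_{n+1}$ whose strands have diameter at most $\eps_{n+1}$. For $j=n,n-1,\dots,1$ in turn, apply Lemma~\ref{lem:coarsen} to $\Sy_{j+1}$. This gives a system $\Sy_j$ with at most $M_j$ strands, all of diameter at most $\eps_j$.

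By Lemma~\ref{lem:link} with $Q=X$, at most $M_1^2$ further cuts make $\Sy_1$ connected. Let $\sigma'$ be the closed path given by an Euler tour of the resulting even graph. It is a rearrangement of $\sigma$.

Fix $j\le n$. The path $\sigma'$ arises from $\Sy_j$ by joins and at most $M_j^2+\dots+M_1^2$ cuts. Each of these cuts divides at most one strand of $\Sy_j$. So $\sigma'$ is a concatenation of at most $K_j$ pieces of strands of $\Sy_j$, and each piece has diameter at most $2^{-j}$.
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

Bounds such as those of Theorem~\ref{thm:rearr} give equicontinuity after a change of parameter. This step is classical; compare~\cite{AB}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in Section~\ref{sec:finite}. Assume that every cut is even. By Proposition~\ref{pro:finite} we may assume that $\E=\{e_1,e_2,\dots\}$ is infinite.

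By Proposition~\ref{pro:finite}, Theorem~\ref{thm:rearr} and Lemma~\ref{lem:keep}, for every $n$ there is a closed path $\sigma_n$ onto $X$ with the following two properties. It traverses each of $e_1,\dots,e_n$ once. For each $j\le n$, the circle splits into at most $K_j$ non-degenerate arcs, the \emph{$j$-arcs}, whose images under $\sigma_n$ have diameter at most $2^{-j}$.

For each $j\le n$, spread mass $2^{-j}/K_j$ uniformly over every $j$-arc. The total mass is less than $1$; spread the rest uniformly over $S^1$. The resulting probability measure has no atoms and has full support, so we may reparametrise $\sigma_n$ by it. Then every $j$-arc has length at least $2^{-j}/K_j$. Two parameters closer than this lie in the same $j$-arc or in adjacent ones. Hence
\[
\dist(\sigma_n(s),\sigma_n(t))\le2^{1-j}\qquad\text{whenever } n\ge j \text{ and } |s-t|<2^{-j}/K_j .
\]
For each $j$ this covers all but finitely many $n$, so the sequence $(\sigma_n)$ is equicontinuous. By the Arzel\`a--Ascoli theorem we may pass to a subsequence that converges uniformly to a closed path $\sigma$. As a uniform limit of surjections on a compact space, $\sigma$ is onto $X$.

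Let $x$ be a point of an edge $e\in\E$. We claim that $\sigma^{-1}(x)$ is connected. Let $s,t\in\sigma^{-1}(x)$ be distinct, and let $A\subseteq e$ be a closed arc with $x$ in its interior. As $e$ is open, $A$ is a neighbourhood of $x$ in $X$. For all large $n$, the path $\sigma_n$ traverses $e$ once and maps $s$ and $t$ into $A$. Then $\sigma_n^{-1}(A)$ is an arc containing $s$ and $t$, so it contains one of the two arcs of $S^1$ between them. One of these two arcs occurs for infinitely many $n$, and $\sigma$ maps that arc into $A$. Letting $A$ shrink to $x$, we see that $\sigma$ maps one of the two arcs to $x$. This proves the claim.

Now collapse every component of every point preimage of $\sigma$ to a point. By the monotone--light factorisation~\cite{Nadler}, the quotient is a non-degenerate monotone image of $S^1$, and hence again a circle. The map that $\sigma$ induces on it is continuous and onto $X$. By the claim, every point of every edge has exactly one preimage under this map.
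\end{proof}

Corollary~\ref{cor:conj} follows by applying Theorem~\ref{thm:main} to the maximal edges and using Theorem~\ref{thm:GP}.

The theorem also describes open tours. Given $x,y\in\G$, attach a new edge from $x$ to $y$. It follows that there is a path from $x$ to $y$ onto $X$ that passes through each point of each edge exactly once if and only if the odd cuts are precisely those separating $x$ from $y$.

\section{Base packing and repeated edges}\label{sec:pack}

It remains to prove Theorem~\ref{thm:pack}. We use the base packing theorem of~\cite[Theorem~1.4]{ACF}: {\sl a co-finitary matroid on $E$ has $k$ disjoint bases if and only if $|Y|\ge k\cdot\rank(E|E-Y)$ for every finite $Y\subseteq E$}. The relative rank $\rank(E|E-Y)$ equals the nullity of $Y$ in the dual matroid.

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
The cuts are finite subsets of $\E$, and they form a vector space over $\mathbb F_2$ under symmetric difference. So the minimal non-empty cuts are the circuits of a finitary matroid. Let $M$ be its dual.

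Let $Y\subseteq\E$ be finite. As in the proof of Proposition~\ref{pro:finite}, the space $X\setminus\bigcup Y$ has finitely many components, say $p$. The sides of any cut contained in $Y$ are unions of these components. So the space of cuts contained in $Y$ has dimension at most $p-1$, that is, $\rank(\E|\E-Y)\le p-1$. If $p\ge2$, then at least $2k$ edges of $Y$ leave each component, and so $|Y|\ge kp$. Hence $M$ has $k$ disjoint bases.

Let $B$ be one of these bases. It meets every non-empty cut, so the linear map $F\mapsto F\cap B$ is injective on cuts. The functional $F\cap B\mapsto|F|\bmod2$ is therefore well defined, and it extends to the space of all finite subsets of $B$. The extension is given by a set $J\subseteq B$, which satisfies
\[
|F\cap J|\equiv|F|\pmod 2\qquad\text{for every cut }F .
\]

We now double the edges of $J$. Put $h(x)=\dist(x,X\setminus\bigcup J)$, and let $X^+\subseteq X\times\R$ be the union of $X\times\{0\}$ and the graph of $h$. As the union of two intersecting copies of $X$, this is a Peano continuum. It has an edge system with ground space $\G\times\{0\}$, consisting of two copies of each edge of $J$ and one copy of every other edge of $\E$. Its cuts have sizes $|F|+|F\cap J|$, and so they are even.

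Apply Theorem~\ref{thm:main} to $X^+$ and project the resulting path to $X$. This gives a closed path onto $X$ that traverses the edges of $J$ twice and all other edges once. The $k$ bases yield $k$ such paths with disjoint sets $J$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich, Infinite matroid union, arXiv:1111.0602.

\bibitem{AB} M.~Aizenman and A.~Burchard, H\"older regularity and dimension bounds for random curves, \emph{Duke Math. J.} 99 (1999).

\bibitem{Bing} R.~H.~Bing, Partitioning a set, \emph{Bull. Amer. Math. Soc.} 55 (1949).

\bibitem{BNT} W.~Bula, J.~Nikiel and E.~D.~Tymchatyn, The K\"onigsberg bridge problem for Peano continua, \emph{Canad. J. Math.} 46 (1994).

\bibitem{DK} R.~Diestel and D.~K\"uhn, On infinite cycles I, \emph{Combinatorica} 24 (2004).

\bibitem{Drexler} L.~Drexler et al., Connected $k$-center and $k$-diameter clustering, \emph{Proc. ICALP} 2023.

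\bibitem{EJ} J.~Edmonds and E.~L.~Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973).

\bibitem{EGP} B.~Espinoza, P.~Gartside and M.~Pitz, Graph-like compacta: characterizations and Eulerian loops, \emph{J. Graph Theory} 95 (2020).

\bibitem{GP} P.~Gartside and M.~Pitz, \emph{Eulerian spaces}, Mem. Amer. Math. Soc., 2023; arXiv:1904.02645.

\bibitem{Harrold} O.~G.~Harrold, A note on strongly irreducible maps of an interval, \emph{Duke Math. J.} 6 (1940).

\bibitem{Moise} E.~E.~Moise, Grille decomposition and convexification theorems for compact metric locally connected continua, \emph{Bull. Amer. Math. Soc.} 55 (1949).

\bibitem{Nadler} S.~B.~Nadler, \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{TW} L.~B.~Treybig and L.~E.~Ward, The Hahn--Mazurkiewicz problem, in \emph{Topology and Order Structures I}, Math. Centre Tracts 142, 1981.

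\end{thebibliography}

\end{document}
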